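\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SV}{SphereVol}
\DeclareMathOperator{\Real}{Re}
\newcommand{\s}{\mathbb S}
\newcommand{\D}{\mathbf D}
\newcommand{\PP}{\mathscr P}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathsf K}

\title[Volume rigidity for $p$-tempered representations]{Volume rigidity for $p$-tempered representations of cocompact lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
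Let $M$ be a closed negatively curved locally symmetric manifold of any dimension, and let $\rho$ be a unitary representation of $\pi_1(M)$ with almost $\ell^p$ matrix coefficients, $2\le p<\infty$. We prove a lower bound for the volume of $\rho$-equivariant maps into the Hilbert sphere. The bound is sharp for all $p$ in the real and complex hyperbolic cases, and the only extremal immersions are orbits of a spherical representation. For surfaces and $p=2$ this is the area rigidity theorem of Caniato, Li and Song. The case $p=2$ in higher dimensions proves the analogue conjectured in their paper. We also answer their question about which orbits are area-minimizing or stable: exactly those of the complementary series and of its tempered endpoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented $n$-manifold with fundamental group $\Gamma$. Let $\rho$ be a unitary representation of $\Gamma$ on a Hilbert space $H$, with unit sphere $\s_H$ and metric $g_H$. A smooth equivariant map $f:\tilde M\to\s_H$ has a volume $\Vol(f)$, that of a fundamental domain $\D$ for the possibly degenerate metric $f^*g_H$. \emph{How small can this volume be? How do the extremal maps sit inside the sphere?} Caniato, Li and Song \cite{CLS} settled both questions when $M$ is a surface and $\rho$ is weakly equivalent to the regular representation $\lambda_\Gamma$. We treat negatively curved locally symmetric manifolds of every dimension, and a scale of classes of representations which begins with the regular one.

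For $\rho=\lambda_\Gamma$, the infimum of $\Vol(f)$ is the \emph{spherical volume} $\SV(M)$ of Besson, Courtois and Gallot, who computed it for these manifolds \cite{BCG91,BCG95}. Song showed that in dimension at least $3$ the \emph{intrinsic} geometry of minimizers is unique \cite{SongPlateau,SongEntropy}. To our knowledge, their \emph{extrinsic} geometry had been determined only in dimension $2$, and no such volume rigidity was known for representations not weakly contained in $\lambda_\Gamma$.

\subsection{Statement of the main results}

Hilbert spaces are complex and separable, and $\prec$ denotes weak containment. Fix $2\le p<\infty$ and put $p'=p/(p-1)$. We call $\rho$ \emph{$p$-tempered} if $\rho\prec\pi$ for a unitary representation $\pi$ whose space is the closed span of vectors $\xi$ satisfying
\[
\big(\gamma\mapsto\langle\pi(\gamma)\xi,\xi\rangle\big)\in\ell^q(\Gamma)\qquad\forall\,q>p.
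\]
The $2$-tempered representations are those weakly contained in $\lambda_\Gamma$ (see Lemma \ref{lem:norm}). Any representation with a cyclic vector whose coefficient decays exponentially in the word length is $p$-tempered for some $p$.

Let $(X,g_0)$ be a symmetric space of noncompact type, of dimension $n$ and volume entropy $h$. We call $X$ \emph{admissible} if it is the hyperbolic plane, or a product of $r\ge1$ rank one spaces whose dimensions $n_i\ge3$ and entropies $h_i$ are such that $h_i^2/n_i$ does not depend on $i$. In particular, every rank one space is admissible. Set
\[
\kappa_p:=\frac{h^2}{pp'}=\frac{p-1}{p^2}\,h^2,
\]
and let $\varphi_p(x,y)$ be the spherical function defined in \eqref{eq:phi}. In rank one, $\varphi_p(x,\cdot)$ is the radial solution of $\Delta\varphi=-\kappa_p\varphi$ equal to $1$ at $x$. When the kernel $\varphi_p$ is positive definite, it determines a unitary representation $\pi_p$ of $\Isom(X)$ on a Hilbert space $H_p$, and an equivariant \emph{orbit map} whose image spans a dense subspace:
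\[
\PP_p:X\to\s_{H_p},\qquad \langle\PP_p(x),\PP_p(y)\rangle=\varphi_p(x,y).
\]
This always happens for $p=2$, where $\PP_2$ is the square root of the Poisson kernel. For real and complex hyperbolic spaces it happens for all $p$, and the $\pi_p$ with $p>2$ form the spherical complementary series \cite{Kostant}. For the hyperbolic plane, $\pi_p$ is the representation $\rho_s$ of \cite{CLS} with $s=\frac12-\frac1p$.

\begin{theorem}[Volume rigidity]\label{thm:main}
Let $X$ be admissible, let $M=\Gamma\backslash X$ be a closed oriented manifold, and let $\rho$ be a $p$-tempered representation of $\Gamma$ on $H$. Every smooth equivariant map $f:\tilde M\to\s_H$ satisfies
\begin{equation}\label{eq:main}
\Vol(f)\ge\Big(\frac{\kappa_p}{n}\Big)^{n/2}\Vol(M,g_0).
\end{equation}
If $f$ is an immersion, the following are equivalent:
\begin{enumerate}[(i)]
\item equality holds in \eqref{eq:main};
\item $\varphi_p$ is positive definite, and
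\[
f=V\circ\PP_p\circ\Phi,\qquad \rho(\gamma)V=V\pi_p(\iota(\gamma))\quad\forall\,\gamma\in\Gamma.
\]
Here $V:H_p\to H$ is a linear isometric embedding, $\iota:\Gamma\to\Isom(X)$ is the inclusion if $n\ge3$ and a Fuchsian embedding if $n=2$, and $\Phi:\tilde M\to X$ is an $\iota$-equivariant diffeomorphism.
\end{enumerate}
Suppose in addition that $\varphi_p$ is positive definite and $\pi_p|_\Gamma\prec\rho$. This is automatic if $p=2$ and $\rho$ is weakly equivalent to $\lambda_\Gamma$. Then (i) and (ii) are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $f$ has least volume among smooth $\rho$-equivariant maps to $\s_H$.
\end{enumerate}
\end{theorem}

The second theorem involves no lattice. Let $X$ have rank one. A nontrivial irreducible unitary representation of class one of $\Isom(X)^\circ$ has a spherical function, with some eigenvalue $\kappa>0$. It also has an orbit map $\PP:X\to\s_H$, which is a minimal immersion with $\PP^*g_H=\frac\kappa n g_0$. We say that $\PP$ is \emph{volume-minimizing} if $\Vol(\psi)\ge\Vol(\PP|_\Omega)$ whenever $\Omega\subset X$ is a compact smooth domain, $W$ is a compact oriented manifold with $\partial W=\partial\Omega$ as oriented manifolds, and $\psi:W\to\s_H$ is smooth and agrees with $\PP$ on the boundary. It is \emph{stable} if the second variation of volume is nonnegative for compactly supported variations.

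\begin{theorem}[Minimizing orbits]\label{thm:orbits}
The following are equivalent: (i) $\kappa\le h^2/4$; (ii) $\PP$ is volume-minimizing; (iii) $\PP$ is stable.
\end{theorem}

Both results rest on two statements of wider scope. In the first, a \emph{$\Gamma$-covering} is a principal $\Gamma$-bundle, neither space need be connected, and $|df|_g^2$ is the trace of $f^*g_H$ with respect to $g$.

\begin{theorem}[Comparison with the regular representation]\label{thm:comparison}
Let $\Gamma$ be a countable group and $\hat N\to N$ a $\Gamma$-covering of a closed Riemannian $n$-manifold $(N,g)$. Let $\rho$ be $p$-tempered and $f:\hat N\to\s_H$ smooth and equivariant. For every $\Lambda>\frac{pp'}4\max|df|_g^2$ there is a real function $\zeta\in C_c^\infty(\hat N)$ such that the $\lambda_\Gamma$-equivariant map $u:\hat N\to\ell^2(\Gamma)$ below satisfies
\begin{equation}\label{eq:u}
u(x):=\big(\zeta(\gamma^{-1}x)\big)_{\gamma\in\Gamma},\qquad \|u\|\equiv1,\qquad |du|_g^2\le\Lambda.
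\end{equation}
In particular, if $\hat N$ is the universal cover of $N$, then $\Vol(f)\ge(4/pp')^{n/2}\SV(N)$.
\end{theorem}

\begin{theorem}[Classification of ground states]\label{thm:ground}
Let $X$ be any symmetric space of noncompact type, $M=\Gamma\backslash X$ a closed manifold, and $\rho$ a $p$-tempered representation of $\Gamma$. Every smooth equivariant map $F:X\to H$ satisfies
\[
\int_\D|dF|^2\ge\kappa_p\int_\D\|F\|^2.
\]
Equality holds if and only if there is a constant $c\ge0$ with $\langle F(x),F(y)\rangle=c\,\varphi_p(x,y)$ for all $x,y\in X$.
\end{theorem}

\medskip\noindent\textbf{Remarks on Theorem \ref{thm:main}.}
For surfaces, \eqref{eq:main} reads $\operatorname{Area}(f)\ge\pi\frac{p-1}{p^2}|\chi(M)|$, and the case $p=2$ recovers \cite[Theorem 1.1]{CLS}. The case $p=2$, $n\ge3$ is the higher-dimensional area rigidity conjectured in \cite{CLS}, following \cite[Question 8]{SongPlateau}. In that case the value of the constant is due to \cite{BCG95,CF,Ruan}, and the new point is (ii). For $p>2$ the inequality is new as well, already for surfaces.

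\medskip\noindent\textbf{Remarks on Theorem \ref{thm:orbits}.}
It was asked in \cite[Section 1.1]{CLS} which orbits $\mathscr O_{s,v}$ of $\mathrm{PSL}(2,\mathbb R)$ are minimizing and which are stable. The minimizing property was known for $s=0$ by \cite{BCG95}. By Theorem \ref{thm:orbits}, each property holds exactly when $s$ is real. By Theorem \ref{thm:main}, these orbits are also the unique equivariantly minimizing immersed surfaces for their Fuchsian representations, up to linear isometry.

\medskip\noindent\textbf{Further questions.}
Our equality statement concerns immersions, as in \cite{CLS}. Song's original question also asks for uniqueness among intrinsic flat limits of minimizing cycles, which we do not prove. Theorem \ref{thm:ground} holds in every rank, but we do not know whether \eqref{eq:main} holds for irreducible spaces of higher rank. By Theorem \ref{thm:comparison}, it suffices to decide this for $\rho=\lambda_\Gamma$.

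\subsection{Comments on the proofs and relation to prior work}

The argument of \cite{CLS} starts from the intrinsic rigidity theorem of \cite{SongRandom}, proves total isotropy through a crossed product, and then classifies totally isotropic minimal surfaces. The last step is two-dimensional and the crossed product requires $\rho\prec\lambda_\Gamma$, so we proceed differently.
\begin{enumerate}[(1)]
\item We bound the spectrum of a $\rho$-twisted Laplacian, with an arbitrary weight and a perturbation, by a scalar variational problem (Proposition \ref{prop:spectral}). This combines the norm estimate of Cowling--Haagerup--Howe \cite{CHH} and Samei--Wiersma \cite{SW} with the Stroock--Varopoulos computation for $L^p$ semigroups \cite{Var}.
\item Because the weight is arbitrary, the Hahn--Banach theorem converts this into the pointwise bound of Theorem \ref{thm:comparison}. A similar duality between weights and sphere-valued maps is familiar in eigenvalue optimization \cite{Nad}.
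\item The map $u$ is then handled by the methods of Besson--Courtois--Gallot \cite{BCG95,BCG96}, extended to products by Connell--Farb \cite{CF} (see also \cite{Jang}) and corrected in the Cayley case by Ruan \cite{Ruan}. This gives \eqref{eq:main} and, for $n\ge3$, the induced metric in the equality case. This step is essentially theirs; we give proofs in the form we need.
\item For Theorem \ref{thm:ground}, we perturb the Laplacian by a small integral operator built from the kernel $\langle F(x),F(y)\rangle$. First order analysis of the scalar problem bounds the modulus of this kernel by $c\,\varphi_p$, and the maximum principle forces equality. We complete a square against the Poisson kernel, as is done for operators in \cite[Lemma 2.6]{CLS}.
\end{enumerate}

\section{Volume rigidity of spherical representations}\label{sec:rigidity}

Here we deduce Theorem \ref{thm:main} from Theorems \ref{thm:comparison} and \ref{thm:ground}. Those are proved in Sections \ref{sec:comparison} and \ref{sec:ground}, which use only Section \ref{sec:prelim} from the present section.

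\subsection{Preliminaries on spherical functions and $p$-tempered representations}\label{sec:prelim}

Fix $o\in X$. Let $\partial X$ be the Furstenberg boundary, realized in the visual boundary as the orbit of the direction of the half-sum of the positive roots. For $\theta\in\partial X$, let $B_\theta$ be the Busemann function vanishing at $o$. Let $\nu_x$ be the probability measure on $\partial X$ invariant under the stabilizer of $x$. In rank one, $\partial X$ is the sphere at infinity. For a product of rank one spaces $X_i$, we have $\partial X=\prod\partial X_i$, $h^2=\sum h_i^2$ and $B_\theta=\sum\frac{h_i}hB_{\theta_i}$.

We recall some classical facts \cite{Fur,Hel}. First,
\begin{equation}\label{eq:bus}
|dB_\theta|=1,\qquad\Delta B_\theta=h,\qquad d\nu_x(\theta)=e^{-hB_\theta(x)}d\nu_o(\theta).
\end{equation}
Second, a finite measure $\sigma$ on $\partial X$ is determined by its Poisson integral, the harmonic function $x\mapsto\int e^{-hB_\theta(x)}d\sigma(\theta)$. Third, the kernel
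\begin{equation}\label{eq:phi}
\varphi_p(x,y):=\int_{\partial X}e^{-h(B_\theta(y)-B_\theta(x))/p}\,d\nu_x(\theta)
\end{equation}
is symmetric and isometry invariant. It equals $1$ on the diagonal and solves $\Delta\varphi=-\kappa_p\varphi$ in each variable. In rank one, $\varphi_p\le C(1+d)e^{-hd/p}$ with $d=d(x,y)$, and for products $\varphi_p$ is the product of the kernels of the factors.

Let $X$ be admissible and $\varphi_p$ positive definite. The last bound shows that $\pi_p|_\Gamma$ is $p$-tempered for every cocompact lattice $\Gamma$. Moreover $\int dB_\theta\otimes dB_\theta\,d\nu_x=g_0/n$, so differentiating \eqref{eq:phi} gives
\begin{equation}\label{eq:metric}
\PP_p^*g_H=\frac{\kappa_p}n\,g_0.
\end{equation}

For $a\in\ell^1(\Gamma)$, let $\|a\|_{q\to q}$ be the norm of left convolution by $a$ on $\ell^q(\Gamma)$. The next lemma is contained in \cite[Section 3]{SW}, and its idea goes back to \cite{CHH}.

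\begin{lemma}\label{lem:norm}
If $\rho$ is $p$-tempered and $a\in\ell^1(\Gamma)$ satisfies $a(\gamma^{-1})=\overline{a(\gamma)}$, then $\|\rho(a)\|\le\|a\|_{p\to p}$.
\end{lemma}
\begin{proof}
Weak containment $\rho\prec\pi$ is equivalent to $\|\rho(\cdot)\|\le\|\pi(\cdot)\|$ on $\ell^1(\Gamma)$ \cite[Theorem F.4.4]{BHV}. So we may replace $\rho$ by the representation $\pi$ of the definition. Let $q>p$, and let $\xi$ have coefficient $c_\xi\in\ell^q$. For every $j\ge1$,
\[
|\langle\pi(a)^j\xi,\xi\rangle|\le\|a^{*j}\|_{q'}\|c_\xi\|_q\le\|a\|_{q'\to q'}^j\|c_\xi\|_q .
\]
By duality, $\|a\|_{q'\to q'}=\|a\|_{q\to q}$. Thus $\xi$ lies in the spectral subspace of $\pi(a)$ for $\{|t|\le\|a\|_{q\to q}\}$. Such vectors span a dense subspace, so Riesz--Thorin interpolation gives
\[
\|\pi(a)\|\le\|a\|_{q\to q}\le\|a\|_{p\to p}^{p/q}\|a\|_1^{1-p/q}.
\]
Now let $q\downarrow p$.
\end{proof}

Given a function $\zeta$ on a $\Gamma$-covering and a vector $\xi\in H$, we write
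\begin{equation}\label{eq:period}
F_{\zeta,\xi}(x):=\sum_{\gamma\in\Gamma}\zeta(\gamma^{-1}x)\rho(\gamma)\xi .
\end{equation}
This map is equivariant whenever the sum converges.

\subsection{Volume and maps into the regular representation}

Let $X$ be admissible and $M=\Gamma\backslash X$ closed and oriented. Let $(N,g)$ be a closed oriented Riemannian $n$-manifold, $\phi:N\to M$ a continuous map, and $\hat N\to N$ the pullback of $X\to M$ by $\phi$.

\begin{proposition}\label{prop:degree}
If there is a map $u$ on $\hat N$ as in \eqref{eq:u}, then
\[
|\deg\phi|\Vol(M,g_0)\le(4\Lambda/h^2)^{n/2}\Vol(N,g).
\]
\end{proposition}
\begin{proof}
Consider the equivariant family of probability measures
\[
\mu_x:=\sum_\gamma\zeta(\gamma^{-1}x)^2\,\nu_{\gamma o}=P(x,\cdot)\,\nu_o,\qquad x\in\hat N .
\]
The density $P$ is smooth and positive. By the Cauchy--Schwarz inequality for the sum over $\gamma$, every tangent vector $Y$ at $x$ satisfies
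\begin{equation}\label{eq:fisher}
\int_{\partial X}(\partial_Y\log P)^2\,d\mu_x\le4\|du(Y)\|^2.
\end{equation}

\emph{Case $n\ge3$.} The function $y\mapsto\int B_\theta(y)\,d\mu_x(\theta)$ has positive definite Hessian by Lemma \ref{lem:jac}. It is proper because the marginals of $\mu_x$ on the $\partial X_i$ have no atoms. Let $\Phi(x)$ be its minimum point. The map $\Phi:\hat N\to X$ is smooth and equivariant, so it descends to a map $N\to M$ homotopic to $\phi$. Define symmetric endomorphisms of $T_{\Phi(x)}X$, and a number $J$, by
\begin{equation}\label{eq:HK}
\HH:=\int dB_\theta\otimes dB_\theta\,d\mu_x,\qquad\KK:=\int\nabla^2B_\theta\,d\mu_x,\qquad J:=\frac{\det(n\HH)^{1/2}}{\det(n\KK/h)}.
\end{equation}
Differentiating the equation $\int (dB_\theta)_{\Phi(x)}\,d\mu_x=0$ gives
\[
\langle\KK\,d\Phi(Y),Z\rangle=-\int dB_\theta(Z)\,\partial_Y\log P\,d\mu_x.
\]
Hence \eqref{eq:fisher} implies
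\begin{equation}\label{eq:dPhi}
|\HH^{-1/2}\KK\,d\Phi(Y)|\le2\|du(Y)\|.
\end{equation}
Taking determinants and using the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:jac}
|\Jac\Phi|\le\frac{\det\HH^{1/2}}{\det\KK}\Big(\frac{4\Lambda}n\Big)^{n/2}=J\,\Big(\frac{4\Lambda}{h^2}\Big)^{n/2}.
\end{equation}
Lemma \ref{lem:jac} gives $J\le1$, and we conclude by integrating over $N$.

\emph{Case $n=2$.} Normalize the curvature to $-1$, so that $h=1$. We use an averaged connection, a device due to Thurston (see \cite{AMN}). The oriented circle bundle $(\hat N\times\partial X)/\Gamma\to N$ has Euler number $\pm\deg\phi\cdot\chi(M)$. The measures $\mu_x$ give each fiber length one, and so make it a principal $\mathbb R/\mathbb Z$-bundle.

Fix $\theta_0$ and use $t=\Theta(x,\theta):=\mu_x([\theta_0,\theta])$ as a local fiber coordinate. Write $d_x\Theta=\tau_1dx^1+\tau_2dx^2$, with $\tau_i$ regarded as functions of $(x,t)$. Then $\partial_t\tau_i=\partial_i\log P$. The form $dt-\sum\tau_i\,dx^i$ is globally defined, because it vanishes on the leaves $\{\theta=\mathrm{const}\}$ and restricts to $\mu_x$ on the fibers. Its average under rotations, $dt-\sum\bar\tau_i\,dx^i$ with $\bar\tau_i=\int_0^1\tau_i\,dt$, is a connection form.

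The leaves solve $\partial_it=\tau_i$, so $\partial_2\tau_1+\tau_2\partial_t\tau_1=\partial_1\tau_2+\tau_1\partial_t\tau_2$. Integrating in $t$, and then using Wirtinger's inequality and \eqref{eq:fisher}, we bound the curvature:
\[
|\partial_1\bar\tau_2-\partial_2\bar\tau_1|=2\Big|\int_0^1\tau_2\,\partial_t\tau_1\,dt\Big|\le\frac1\pi\|\partial_t\tau_1\|_{L^2}\|\partial_t\tau_2\|_{L^2}\le\frac4\pi\|\partial_1u\|\,\|\partial_2u\|.
\]
In coordinates orthonormal at the given point, this is at most $2\Lambda/\pi$. Therefore $|\deg\phi|\,|\chi(M)|\le\frac2\pi\Lambda\Vol(N,g)$, which is the claim by Gauss--Bonnet.
\end{proof}

\begin{corollary}\label{cor:degree}
If $\rho$ is $p$-tempered, every smooth equivariant map $f:\hat N\to\s_H$ satisfies
\[
\Vol(f)\ge|\deg\phi|\,(\kappa_p/n)^{n/2}\Vol(M,g_0).
\]
\end{corollary}
\begin{proof}
For the metric $g_\varepsilon=f^*g_H+\varepsilon g$ we have $|df|^2_{g_\varepsilon}\le n$. Apply Theorem \ref{thm:comparison} and Proposition \ref{prop:degree} to $g_\varepsilon$. Let $\Lambda\downarrow npp'/4$, and then $\varepsilon\downarrow0$.
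\end{proof}

\begin{proposition}\label{prop:intrinsic}
Let $n\ge3$, and let $g$ be a metric on $M$ with $\Vol(M,g)=\Vol(M,g_0)$. Suppose that for every $\Lambda>h^2/4$ there is a map $u$ on $(\tilde M,g)$ as in \eqref{eq:u}. Then there is a $\Gamma$-equivariant isometry $(\tilde M,g)\to X$.
\end{proposition}
\begin{proof}
Take $\Lambda_j\downarrow h^2/4$, with corresponding $u_j,\Phi_j,\HH_j,\KK_j,J_j$. The maps $\Phi_j:M\to M$ have degree one, so \eqref{eq:jac} and $J_j\le1$ force $J_j\to1$ in $L^1(M,g)$. By Lemma \ref{lem:jac},
\begin{equation}\label{eq:measure}
\|n\HH_j-I\|+\|n\KK_j/h-I\|\to0\quad\text{in measure.}
\end{equation}

Let $\eta_j\in(0,h/n]$ be the least eigenvalue of $\KK_j$, a Lipschitz function on $M$. Since $\HH_j\le I$, \eqref{eq:dPhi} gives $|d\Phi_j|\le C/\eta_j$, with $C$ independent of $j$. The tensors $\nabla^2B_\theta$ and $\nabla^3B_\theta$ are uniformly bounded, by homogeneity. Differentiating $\KK_j$ covariantly along $\Phi_j$ and using \eqref{eq:fisher}, we get
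\[
|d\eta_j|\le C(|d\Phi_j|+|du_j|)\le C'/\eta_j\quad\text{a.e.}
\]
So the functions $\eta_j^2$ are uniformly Lipschitz, and \eqref{eq:measure} implies that $\eta_j\to h/n$ uniformly. Thus the $\Phi_j$ are uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz map $\Phi:(M,g)\to(M,g_0)$ homotopic to the identity.

By \eqref{eq:dPhi}, $|d\Phi_j|^2\le4\Lambda_j\|\KK_j^{-1}\HH_j^{1/2}\|^2$. The right side is bounded and tends to $n$ in measure. Lower semicontinuity of the energy on each open set gives $|d\Phi|^2\le n$ almost everywhere. Hence
\[
\Vol(M,g_0)=\int_M\Jac\Phi\,dv_g\le\int_M\big(|d\Phi|^2/n\big)^{n/2}dv_g\le\Vol(M,g).
\]
Equality holds throughout, so $d\Phi$ is a linear isometry almost everywhere.

The first inequality is valid for every Lipschitz map of degree one, so $\Phi$ minimizes $\int|d\Phi|^n$ among such maps. As $|d\Phi|$ is constant, the Euler--Lagrange equation says that $\Phi$ is weakly harmonic. A Lipschitz weakly harmonic map is smooth, by elliptic regularity. Thus $\Phi$ is a local isometry of degree one, hence an isometry. Lifting a homotopy to the identity gives the equivariant lift.
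\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Inequality \eqref{eq:main} is Corollary \ref{cor:degree} for $\phi=\mathrm{id}$. The implication (ii)$\Rightarrow$(i) follows from \eqref{eq:metric}, with Gauss--Bonnet when $n=2$.

\smallskip\noindent
(i)$\Rightarrow$(ii). We first find $\iota$ and $\Phi$ as in the statement such that $F:=f\circ\Phi^{-1}$ satisfies
\begin{equation}\label{eq:avg}
\int_{\iota(\Gamma)\backslash X}|dF|^2=\kappa_p\Vol(\iota(\Gamma)\backslash X).
\end{equation}
If $n=2$, let $\Phi$ uniformize the conformal structure of $f^*g_H$, with holonomy $\iota$. Then $F$ is conformal, so the left side of \eqref{eq:avg} is $2\Vol(f)$. Now \eqref{eq:avg} follows from (i) and Gauss--Bonnet.

If $n\ge3$, put $g=\frac n{\kappa_p}f^*g_H$. Then $\Vol(M,g)=\Vol(M,g_0)$ and $\frac{pp'}4|df|_g^2=\frac{h^2}4$. Theorem \ref{thm:comparison} and Proposition \ref{prop:intrinsic} give an equivariant isometry $\Phi:(\tilde M,g)\to X$, and then $|dF|^2\equiv\kappa_p$.

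Since $\|F\|\equiv1$, Theorem \ref{thm:ground} for $\iota(\Gamma)\backslash X$ yields $\langle F(x),F(y)\rangle=\varphi_p(x,y)$. Thus $\varphi_p$ is positive definite, and $\PP_p(x)\mapsto F(x)$ extends to a linear isometry $V$. It intertwines the two representations because both maps are equivariant.

\smallskip\noindent
(i)$\Leftrightarrow$(iii). By Lemma \ref{lem:norm} we have $\pi_2|_\Gamma\prec\lambda_\Gamma$, which explains the automatic case. It remains to show that if $\pi_p|_\Gamma\prec\rho$, then the right side of \eqref{eq:main} is the infimum of the volume.

First, $\pi_p|_\Gamma$ is irreducible (compare \cite{CS}). Indeed, let $\Pi$ be a $\Gamma$-invariant orthogonal projection. Then $\Pi\PP_p$ is an equivariant eigenfunction with eigenvalue $\kappa_p$, so it realizes equality in Theorem \ref{thm:ground}. Hence $\langle\Pi\PP_p(x),\PP_p(y)\rangle=c\langle\PP_p(x),\PP_p(y)\rangle$, and $\Pi$ is scalar.

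Fix a unit vector $\xi\in H_p$, necessarily cyclic, and a function $\zeta_0\in C_c^\infty(X)$ whose $\Gamma$-translates sum to $1$. Then $\PP_p(x)=\sum_\gamma\pi_p(\gamma)(\zeta_0\PP_p)(\gamma^{-1}x)$. Project $\zeta_0\PP_p$ onto the span of a large finite set of translates of $\xi$, and reindex the sum. This approximates $\PP_p$ in $C^1$ by a map $F_{\zeta,\xi}$ as in \eqref{eq:period}, with $\zeta\in C_c^\infty(X)$.

For fixed $\zeta$, the volume of $F_{\zeta,\xi}/\|F_{\zeta,\xi}\|$ depends continuously on finitely many of the numbers $\langle\pi_p(\gamma)\xi,\xi\rangle$. Since $\pi_p|_\Gamma$ is irreducible and weakly contained in $\rho$, these numbers can be approximated by $\langle\rho(\gamma)\xi',\xi'\rangle$ for a single unit vector $\xi'\in H$ \cite[Proposition F.1.4]{BHV}. The $\rho$-equivariant map $F_{\zeta,\xi'}/\|F_{\zeta,\xi'}\|$ then has volume as close as we wish to that of $\PP_p$. \qed

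\section{Comparison with the regular representation}\label{sec:comparison}

\subsection{The spectrum of twisted Laplacians}

Let $\hat N\to N$ be a $\Gamma$-covering of a closed Riemannian manifold. Let $m$ be an invariant measure on $\hat N$ with smooth positive density, and $\Delta_m$ the self-adjoint operator associated with the form $-\int|dv|^2dm$. We perturb it by
\[
Av(x):=U(x)v(x)+\int_{\hat N}b(x,y)v(y)\,dm(y).
\]
Here $U\ge0$ is smooth and invariant. The kernel $b$ is continuous, invariant under the diagonal action, compactly supported modulo $\Gamma$, and satisfies $b(y,x)=\overline{b(x,y)}$. Let $|A|$ be the operator obtained on replacing $b$ by $|b|$. Both operators are bounded on $L^q(m)$ for $1\le q\le\infty$. Set
\begin{equation}\label{eq:omega}
\omega(A):=\sup\Big\{\int_{\hat N}v^{2/p'}|A|(v^{2/p})\,dm-\frac4{pp'}\int_{\hat N}|dv|^2dm\Big\},
\end{equation}
where $v\ge0$ ranges over the functions in $W^{1,2}(m)$ with $\int v^2dm=1$.

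\begin{proposition}\label{prop:spectral}
If $\rho$ is $p$-tempered, every smooth equivariant map $F:\hat N\to H$ satisfies
\[
\int_\D\big(\langle AF,F\rangle-|dF|^2\big)\,dm\le\omega(A)\int_\D\|F\|^2dm.
\]
\end{proposition}
\begin{proof}
Write $\omega=\omega(A)$. The heat semigroup $e^{t\Delta_m}$ consists of positive contractions of every $L^q(m)$. The Dyson series therefore define $T_t=e^{t(\Delta_m+A)}$ and $S_t=e^{t(\Delta_m+|A|)}$ on every $L^q(m)$. They also show that $S_t$ is positive and that $|T_tw|\le S_t|w|$.

\emph{Step 1: $\|T_t\|_{L^p\to L^p}\le e^{\omega t}$.} Let $0\le w_0\in C_c^\infty(\hat N)$ and $w=S_tw_0$. Then $w$ is nonnegative, bounded on bounded time intervals, in the domain of $\Delta_m$, and $C^1$ in $t$ with values in $L^2$. Since $p\ge2$, both $w^{p-1}$ and $v:=w^{p/2}$ belong to $W^{1,2}$, and
\begin{align*}
\frac1p\frac d{dt}\int w^p&=\int w^{p-1}|A|w-(p-1)\int w^{p-2}|dw|^2\\
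&=\int v^{2/p'}|A|(v^{2/p})-\frac4{pp'}\int|dv|^2\le\omega\int w^p.
\end{align*}
By density and positivity, $\|S_t\|_{L^p\to L^p}\le e^{\omega t}$. The same bound follows for $T_t$.

\emph{Step 2: passage to $\rho$.} Let $\mathcal H$ be the Hilbert space of equivariant maps with $\int_\D\|F\|^2dm<\infty$. Let $L$ be the self-adjoint operator on $\mathcal H$ defined by the quadratic form in the statement. The maps $F_{\zeta,\xi}$, with $\zeta\in C_c^\infty(\hat N)$ and $\xi\in H$, span a dense subspace of $\mathcal H$.

The twisted heat semigroup is given by integration against the heat kernel of $\hat N$. Hence $e^{tL}F_{\zeta,\xi}=F_{T_t\zeta,\xi}$, where the sum converges because $T_t\zeta\in L^1$. Unfolding the integral over $\D$,
\[
\langle e^{tL}F_{\zeta,\xi},F_{\zeta,\xi}\rangle_{\mathcal H}=\langle\rho(a_t)\xi,\xi\rangle,\qquad a_t(\gamma):=\big\langle T_t(\zeta\circ\gamma^{-1}),\zeta\big\rangle_{L^2(m)}.
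\]
We have $a_t\in\ell^1(\Gamma)$ and $a_t(\gamma^{-1})=\overline{a_t(\gamma)}$. Left convolution by $a_t$ equals $E^*T_tE$, where $Ec:=\sum_\gamma c(\gamma)\,\zeta\circ\gamma$ is bounded from $\ell^q$ to $L^q$ for every $q$. Lemma \ref{lem:norm} and Step 1 give
\[
\langle e^{tL}F_{\zeta,\xi},F_{\zeta,\xi}\rangle_{\mathcal H}\le C_{\zeta}\|\xi\|^2e^{\omega t}\qquad\forall\,t\ge0.
\]
So the spectral measure of each $F_{\zeta,\xi}$ is supported in $(-\infty,\omega]$. By density, $L\le\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

For a real function $v\in C_c^\infty(\hat N)$, define $e_v\in C(N)$ by
\[
e_v:=\sum_{\gamma\in\Gamma}\big(|dv|_g^2-\Lambda v^2\big)\circ\gamma.
\]
We claim that some finite sum $e_{v_1}+\dots+e_{v_l}$ is negative everywhere. Otherwise, the convex cone of these sums misses the open convex cone of negative functions. The Hahn--Banach theorem then gives a probability measure $m_0$ on $N$ whose lift satisfies
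\begin{equation}\label{eq:HB}
\int_{\hat N}|dv|^2dm_0\ge\Lambda\int_{\hat N}v^2dm_0\qquad\forall\,v\in C_c^\infty(\hat N).
\end{equation}

We first smooth $m_0$. Choose vector fields $Y_1,\dots,Y_k$ spanning $TN$ at every point, and let $\psi_z$ be the composition of their flows for times $z=(z_1,\dots,z_k)$. These diffeomorphisms lift to $\hat N$ and commute with $\Gamma$. Fix $\Lambda'$ with $\frac{pp'}4\max|df|^2<\Lambda'<\Lambda$. Applying \eqref{eq:HB} to $v\circ\psi_z$ shows that, for small $z$, the measure $(\psi_z)_*m_0$ satisfies \eqref{eq:HB} with $\Lambda'$ in place of $\Lambda$. Average these measures against a smooth probability density supported near $z=0$. Since $z\mapsto\psi_z(x)$ is a submersion there, the result is $w\,dv_g$ with $w\ge0$ smooth and $\int_Nw\,dv_g=1$. It still satisfies \eqref{eq:HB} with $\Lambda'$.

For $\delta>0$, take
\[
m=(w+\delta)\,dv_g,\qquad U=\frac{4\Lambda'}{pp'}\,\frac w{w+\delta},\qquad b=0.
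\]
As $C_c^\infty$ is dense in $W^{1,2}$, the smoothed inequality gives $\omega(A)\le0$. Proposition \ref{prop:spectral} applied to $f$ yields
\[
\frac{4\Lambda'}{pp'}=\int_NU\,dm\le\int_N|df|^2dm\le\big(1+\delta\Vol(N,g)\big)\max|df|^2.
\]
For small $\delta$ this contradicts the choice of $\Lambda'$, and the claim follows.

Put $v=(\varepsilon^2+\sum v_i^2)^{1/2}-\varepsilon\in C_c^\infty(\hat N)$. Then $|dv|^2\le\sum|dv_i|^2$, and $v^2\to\sum v_i^2$ uniformly as $\varepsilon\to0$. So $e_v<0$ for small $\varepsilon$. In other words, $\hat u(x)=(v(\gamma^{-1}x))_\gamma$ satisfies $|d\hat u|^2<\Lambda\|\hat u\|^2$. In particular $\hat u$ never vanishes, and $u=\hat u/\|\hat u\|$ satisfies \eqref{eq:u}.

For the last assertion, use the metric $g_\varepsilon=f^*g_H+\varepsilon g$. For every $\Lambda>npp'/4$ we obtain $u$ with $\Vol(u)\le(\Lambda/n)^{n/2}\Vol(N,g_\varepsilon)$. Let $\Lambda\downarrow npp'/4$ and $\varepsilon\downarrow0$. \qed

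\section{Classification of ground states}\label{sec:ground}

In this section $M=\Gamma\backslash X$ is as in Theorem \ref{thm:ground}, and we apply Section \ref{sec:comparison} to $X\to M$ with the Riemannian measure. Fix $\theta_0\in\partial X$ and write $B=B_{\theta_0}$. By \eqref{eq:bus} and integration by parts, every real $v\in W^{1,2}(X)$ satisfies
\begin{equation}\label{eq:hardy}
R(v):=\int_X\Big|dv+\frac h2v\,dB\Big|^2=\int_X|dv|^2-\frac{h^2}4\int_Xv^2.
\end{equation}
For a kernel $b$ as in Section \ref{sec:comparison} and $v\ge0$, put
\[
Q(v):=\iint_{X\times X}|b(x,y)|\,v(x)^{2/p'}v(y)^{2/p}\,dx\,dy.
\]

\begin{lemma}\label{lem:almost}
Let $v_j\ge0$ satisfy $\|v_j\|_{L^2}=1$ and $R(v_j)\to0$. Then
\[
Q(v_j)\to\frac1{\Vol(M)}\int_\D\int_X|b(x,y)|\,\varphi_p(x,y)\,dy\,dx.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a function on $X\times\partial X$.} Choose $r$ such that $b(x,y)=0$ when $d(x,y)>r$. The functions $w_j=v_je^{hB/2}$ satisfy $\int|dw_j|^2e^{-hB}=R(v_j)$. On a ball of radius $2r$, the weight $e^{-hB}$ varies by a bounded factor. Apply the Poincar\'e inequality on these balls and integrate over their centers. This gives
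\[
\iint_{d(x,y)\le r}\big|v_j(y)-v_j(x)e^{-h(B(y)-B(x))/2}\big|^2dx\,dy\le CR(v_j)\to0.
\]
Since $p\ge2$, we have $|s^{2/p}-t^{2/p}|^p\le|s-t|^2$ for $s,t\ge0$. H\"older's inequality now yields
\begin{equation}\label{eq:beta}
Q(v_j)=\int_Xv_j(x)^2\beta(x,\theta_0)\,dx+o(1),\qquad\beta(x,\theta):=\int_X|b(x,y)|e^{-h(B_\theta(y)-B_\theta(x))/p}dy.
\end{equation}
The function $\beta$ is continuous and $\Gamma$-invariant on $X\times\partial X$.

\emph{Step 2: equidistribution.} The invariant measures $\mathfrak m_j=\sum_\gamma\gamma_*(v_j^2\,dx\otimes\delta_{\theta_0})$ descend to probability measures on the compact space $(X\times\partial X)/\Gamma$. Let $\mathfrak m$ be a subsequential weak limit, lifted to $X\times\partial X$.

Take $\psi\in C(\partial X)$ and a smooth compactly supported vector field $Z_0$ on $X$. The family of vector fields $Z_\theta=\psi(\theta)e^{hB_\theta}Z_0$ satisfies $\dv Z_\theta-h\,dB_\theta(Z_\theta)=\psi(\theta)e^{hB_\theta}\dv Z_0$. The locally finite sum $\bar Z=\sum_\gamma\gamma^*Z_{\gamma\theta_0}$ is bounded together with its derivative, and
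\[
\int\psi\,e^{hB_\theta}\dv Z_0\,d\mathfrak m_j=\int_Xv_j^2\big(\dv\bar Z-h\,dB(\bar Z)\big)=-2\int_Xv_j\Big(dv_j+\frac h2v_j\,dB\Big)(\bar Z)\to0.
\]
So the projection to $X$ of $\psi\,e^{hB_\theta}\mathfrak m$ has zero distributional gradient, and it is a constant multiple of $dx$. This holds for every $\psi$. Hence there is a finite measure $\sigma$ on $\partial X$ with
\[
d\mathfrak m=e^{-hB_\theta(x)}\,dx\,d\sigma(\theta).
\]
The Poisson integral of $\sigma$ is the density of the projection of $\mathfrak m$ to $X$. It is harmonic and $\Gamma$-invariant, and therefore equals the constant $1/\Vol(M)$. Thus $\sigma=\nu_o/\Vol(M)$, and $d\mathfrak m=dx\,d\nu_x/\Vol(M)$ for every subsequence.

By \eqref{eq:beta}, $Q(v_j)\to\Vol(M)^{-1}\int_\D\int\beta(x,\theta)\,d\nu_x(\theta)\,dx$. Formula \eqref{eq:phi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
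By \eqref{eq:hardy}, $\omega(0)\le-\frac4{pp'}\cdot\frac{h^2}4=-\kappa_p$. So Proposition \ref{prop:spectral} gives the inequality. If $\langle F(x),F(y)\rangle=c\,\varphi_p(x,y)$, then $\|F\|^2\equiv c$ and $\langle\Delta F,F\rangle=-\kappa_pc$, so equality holds.

Conversely, suppose that equality holds and $F\ne0$. Normalize $\int_\D\|F\|^2=1$, and put $c=1/\Vol(M)$ and $\mathcal G(x,y)=\langle F(x),F(y)\rangle$. Since $F$ minimizes the Rayleigh quotient, $\Delta F=-\kappa_pF$.

Let $\psi\ge0$ be a continuous, symmetric, invariant function on $X\times X$ with compact support modulo $\Gamma$. Let $A$ be the operator with $U=0$ and $b=\psi\,\mathcal G$. Then
\[
\mathcal I:=\int_\D\langle AF,F\rangle=\int_\D\int_X\psi\,|\mathcal G|^2\ge0.
\]
Apply Proposition \ref{prop:spectral} to $\varepsilon A$, and choose $v_\varepsilon$ within $\varepsilon^2$ of the supremum in \eqref{eq:omega}. Using \eqref{eq:hardy} and $\int_\D|dF|^2=\kappa_p$, we obtain
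\[
\varepsilon\,\mathcal I+\frac4{pp'}R(v_\varepsilon)\le\varepsilon\,Q(v_\varepsilon)+\varepsilon^2.
\]
By H\"older's inequality, $Q(v_\varepsilon)$ is bounded by the norm of $|A|$ on $L^p$. Hence $R(v_\varepsilon)\to0$ and $\mathcal I\le Q(v_\varepsilon)+\varepsilon$. Lemma \ref{lem:almost} gives, in the limit,
\[
\int_\D\int_X\psi\,|\mathcal G|\,\big(|\mathcal G|-c\,\varphi_p\big)\le0.
\]
The factor multiplying $\psi$ is continuous, symmetric and invariant, and $\psi$ is arbitrary. Therefore $|\mathcal G|\le c\,\varphi_p$ everywhere.

On the diagonal this says $\|F\|^2\le c$, so the normalization forces $\|F\|^2\equiv c$. Fix $x$. The function $w=c\,\varphi_p(x,\cdot)-\Real\mathcal G(x,\cdot)$ is nonnegative, satisfies $\Delta w=-\kappa_pw\le0$, and vanishes at $x$. By the strong maximum principle, $w\equiv0$. Thus $\Real\mathcal G=c\,\varphi_p\ge|\mathcal G|$, and $\mathcal G=c\,\varphi_p$.
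\end{proof}

\section{Minimizing and stable orbits}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
(i)$\Rightarrow$(ii). We have $\kappa=\kappa_p$ for some $p\in[2,\infty)$. By uniqueness of radial eigenfunctions, $\PP=\PP_p$ up to a linear isometry. Let $\Omega,W,\psi$ be as in the definition, and choose a closed ball containing $\Omega$.

The group $\Isom(X)^\circ$ has a torsion-free cocompact lattice $\Gamma$ \cite{Borel}. By residual finiteness, we may assume that the ball embeds in $M=\Gamma\backslash X$. Let $N$ be obtained from $M$ by replacing $\Omega$ with $W$. Extend the identity of $M\smallsetminus\operatorname{int}\Omega$ to a map $\phi:N\to M$ sending $W$ into the ball. Then $\deg\phi=1$, and
\[
\hat N=(X\smallsetminus\Gamma\cdot\operatorname{int}\Omega)\cup(\Gamma\times W).
\]
Define an equivariant map $f$ to be $\PP_p$ on the first piece and $\pi_p(\gamma)\psi$ on $\{\gamma\}\times W$. Reparametrize the normal coordinate along the gluing hypersurface by a smooth increasing homeomorphism that is flat at $0$. This makes $f$ smooth without changing its volume. Corollary \ref{cor:degree} and \eqref{eq:metric} give
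\[
\Vol(\PP_p|_\D)-\Vol(\PP_p|_\Omega)+\Vol(\psi)=\Vol(f)\ge\Vol(\PP_p|_\D),
\]
which is (ii).

The implication (ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Suppose that $\kappa>h^2/4$. The induced metric $g=\frac\kappa ng_0$ has bottom of the spectrum $nh^2/(4\kappa)<n$. So there is a real $v\in C_c^\infty(X)$ with $\int(|dv|_g^2-nv^2)\,dv_g<0$. For a unit vector $e\in H$, consider the variation
\[
\PP^t=\frac{\PP+tve}{\|\PP+tve\|}.
\]
Its second variation of volume depends on $e$ only through $\ell=\Real\langle\PP,e\rangle$, and is continuous in $\ell\in C^1(\operatorname{supp}v)$. For $\ell=0$, the induced metric is
\[
\frac{g}{1+t^2v^2}+\frac{t^2\,dv\otimes dv}{(1+t^2v^2)^2},
\]
and the second variation is $\int(|dv|_g^2-nv^2)\,dv_g<0$.

Now take $e=\PP(y)$ with $y\to\infty$. The spherical function is given by \eqref{eq:phi} with $1/p$ replaced by a complex number of real part $1/2$. Hence $|\ell|\le\varphi_2(\cdot,y)\to0$ locally uniformly. Since $\ell$ is an eigenfunction, the convergence is locally $C^1$. So $\PP$ is unstable, even within the real span of its image.
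\end{proof}

\appendix
\section{The Jacobian inequality}

The inequality below is due to \cite[Appendix B]{BCG95}, to \cite{Ruan} for the Cayley plane, and to \cite{CF} for products. We give a proof that covers all cases, together with the stability statement used in Proposition \ref{prop:intrinsic}.

\begin{lemma}\label{lem:jac}
Let $X$ be admissible with $n\ge3$. Define $\HH,\KK,J$ by \eqref{eq:HK}, at any point of $X$ and for any probability measure on $\partial X$ with positive density. Then $\HH$ and $\KK$ are positive definite and $J\le1$. Moreover, along any sequence of such data with $J\to1$, we have $\|n\HH-I\|+\|n\KK/h-I\|\to0$.
\end{lemma}
\begin{proof}
The vectors $\nabla B_\theta$ have unit length and span the tangent space. So $\HH$ is positive definite with trace $1$.

\emph{Step 1: rank one.} Scale so that the maximal curvature is $-1$. Let $k\in\{1,2,4,8\}$ be the dimension of the underlying division algebra, so that $h=n+k-2$ and $n-k\ge2$. For a unit vector $e$, let $\Pi_e$ be the orthogonal projection onto the $(k-1)$-dimensional eigenspace of the Jacobi operator corresponding to curvature $-4$. Up to sign, the Jacobi operator is $I-e\otimes e+3\Pi_e$. For $e=\nabla B_\theta$, its square root is $\nabla^2B_\theta=I-e\otimes e+\Pi_e$.

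The Jacobi operator is quadratic in $e$. Hence there is a linear map $T$ on symmetric endomorphisms with $\Pi_e=(k-1)T(e\otimes e)$; when $k=1$ we take $T=\mathrm{id}$. It preserves positivity and trace, and $T(I)=I$ by isotropy. So the eigenvalues of $T(\HH)$ are obtained from those of $\HH$ by a doubly stochastic matrix, and $\det T(\HH)\ge\det\HH$.

We have $\KK=I-\HH+(k-1)T(\HH)$, which is positive definite. Concavity of $\log\det$ gives
\[
h\log\det\frac{n\KK}h\ge(n-1)\log\det\frac{n(I-\HH)}{n-1}+(k-1)\log\det(n\HH).
\]
Note that $\frac h2-(k-1)=\frac{n-k}2\ge1$ and $\det(n\HH)\le1$. In terms of the eigenvalues $t_i$ of $\HH$, we conclude that
\[
h\log J\le\Psi(t):=\sum_{i=1}^n\Big(\log(nt_i)-(n-1)\log\frac{n(1-t_i)}{n-1}\Big).
\]

Consider $\Psi$ on the open simplex $\{t_i>0,\ \sum t_i=1\}$. It vanishes at the center and tends to $-\infty$ at every boundary point other than a vertex. At the vertex $t_1=1$, the bound $\prod_{i\ge2}t_i\le\big(\frac{1-t_1}{n-1}\big)^{n-1}$ gives
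\[
\limsup e^{\Psi}\le n(1-1/n)^{(n-1)^2}\le n(4/9)^{n-1}<1.
\]
At a critical point, all the $t_i$ solve a single equation $1+(n-2)t=ct(1-t)$. Suppose that two distinct roots $\alpha,\beta$ occur among them. Then $\alpha\beta=1/c$ and $1-\alpha-\beta=(n-2)\alpha\beta$. But the other $n-2$ coordinates sum to $1-\alpha-\beta$, and each is at least $\min(\alpha,\beta)>\alpha\beta$, a contradiction.

So the center is the only critical point. It follows that $\Psi\le0$, and that $\Psi\to0$ only when $t$ tends to the center. This proves the lemma in rank one, since $\HH\to I/n$ implies $\KK\to hI/n$.

\emph{Step 2: products.} Let $\HH_i,\KK_i,J_i$ be the data of the marginal measure on $\partial X_i$. Since $h_i^2/n_i=h^2/n$, we have $n\KK/h=\bigoplus n_i\KK_i/h_i$, and the diagonal blocks of $n\HH$ are $n_i\HH_i$. Fischer's inequality gives $J\le\prod J_i\le1$. If $J\to1$, then every $J_i\to1$, so $n\KK/h\to I$ by Step 1. Hence $\det(n\HH)\to1$. As $n\HH$ has trace $n$, it tends to $I$.
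\end{proof}

\end{document}
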